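# A short proof that paramodular cusp forms have non-zero fundamental Fourier coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzec proved that a paramodular Hecke eigenform of odd square-free level has infinitely many non-zero fundamental Fourier coefficients. We give a short proof that applies to every non-zero paramodular cusp form of every square-free level. It uses no Hecke operator in degree two, no Shimura correspondence and no non-trivial bound for Hecke eigenvalues. All weights are treated at once.

## 1. Introduction

Put $e(x)=e^{2\pi ix}$ and

$$\Gamma^{\rm para}(N)=\mathrm{Sp}_4(\mathbb Q)\cap\begin{pmatrix}\mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\ \mathbb Z&\mathbb Z&\mathbb Z&\mathbb Z/N\\ \mathbb Z&N\mathbb Z&\mathbb Z&\mathbb Z\\ N\mathbb Z&N\mathbb Z&N\mathbb Z&\mathbb Z\end{pmatrix}.$$

A cusp form $F\in S_k(\Gamma^{\rm para}(N))$ has an expansion

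$$F\begin{pmatrix}\tau&z\\z&w\end{pmatrix}=\sum_{M>0,\ N\mid M}\phi_M(\tau,z)\,e(Mw),\qquad \phi_M(\tau,z)=\sum_{4nM>r^2}A(n,r,M)\,e(n\tau+rz).$$

The coefficient $A(n,r,M)$ is called *fundamental* if $r^2-4nM$ is a fundamental discriminant.

### Previous results

Marzec [Ma] proved that $F\ne0$ has infinitely many non-zero fundamental coefficients under two hypotheses: $N$ is odd and square-free, and $F$ is an eigenfunction of $T(p)+T(p^2)$ for $p\nmid N$, of $U(p)$ for $p\mid N$, and of the Fricke involution $\mu_N$. Her proof follows Saha [Sa] and Saha–Schmidt [SS], who treated $\mathrm{Sp}_4(\mathbb Z)$ and $\Gamma_0^{(2)}(N)$. It has two parts.

1. She passes from $F$ to a form of weight $k-\frac12$. This uses a computation of $U(p)$ from the Roberts–Schmidt coset representatives, Evdokimov's Hecke relations, Weber's theorem on primes represented by binary quadratic forms, and Skoruppa's injectivity theorem.
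2. She applies theorems of Saha [Sa] and Li [Li] on square-free coefficients in half-integral weight. Saha's proof is a sieve based on an asymptotic formula of Duke–Iwaniec, the Shimura correspondence and Deligne's bound. The case $k=2$ needs Li's extension to weight $\frac32$, and the Skoruppa–Zagier lifting [SZ] to exclude unary theta series.

Later work [BD, AD2, DS] gives higher-degree and quantitative results for other groups. In degree two it relies on versions of the same sieve. I know of no other proof of Marzec's theorem.

### What is new

**Theorem.** *Let $N$ be square-free, let $k$ be an integer, and let $0\neq F\in S_k(\Gamma^{\rm para}(N))$. There is a square-free multiple $M$ of $N$ with the following property. For every $P$ there are $n,r$ such that $A(n,r,M)\ne0$ and $4nM-r^2$ is odd, square-free, and has no prime factor $\le P$. In particular, $F$ has non-zero coefficients at infinitely many fundamental discriminants.*

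This contains Marzec's theorem, and removes both the eigenform hypotheses and the assumption that $N$ is odd. Both parts of the proof are simplified.

- Section 2 replaces part 1 by three short lemmas, which use none of the results listed there.
- Section 3 proves what is needed from part 2, without quoting Saha or Li. The main new idea is to show that orthogonal Hecke eigenforms remain almost orthogonal when restricted to square-free indices. This requires only the trivial bound on eigenvalues, so weight $\frac32$ and theta series need no special treatment.

The outside inputs are classical, and each is stated where it is used. They are the theta decomposition of Jacobi forms, Jacobi's theta transformation law, multiplicity one for $\mathrm{SL}_2(\mathbb Z)$, the Rankin–Selberg residue, and Shimura's formulas for twists and for $T(p^2)$. Unlike the sieve, our argument does not give a lower bound for the number of non-zero coefficients up to a given size.

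## 2. From $F$ to a form of half-integral weight

There are no non-zero cusp forms of weight $k\le0$, so we may assume $k\ge1$.

For a function $\psi(\tau,z)$, real numbers $t,x$, and $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$, put

$$(\psi|_t\gamma)(\tau,z)=e\Big(\frac{-tcz^2}{c\tau+d}\Big)\psi\Big(\gamma\tau,\frac z{c\tau+d}\Big),\qquad \psi^x(\tau,z)=\psi(\tau,z+x).$$

Direct substitution gives

$$(\psi^x|_t\gamma)(\tau,z)=e\big(t(c^2x^2\tau+2cxz+cdx^2)\big)\,(\psi|_t\gamma)(\tau,z+cx\tau+dx).\tag{1}$$

Since $\Gamma^{\rm para}(N)$ contains the full Jacobi group, each $\phi=\phi_M$ is a Jacobi cusp form of weight $k$ and index $M$, as in [EZ, Theorem 6.1]. Thus, for $\gamma\in\mathrm{SL}_2(\mathbb Z)$ and $l\in\mathbb Z$,

$$\phi|_M\gamma=(c\tau+d)^k\phi,\qquad \phi(\tau,z+l\tau)=e\big(-M(l^2\tau+2lz)\big)\phi(\tau,z).\tag{2}$$

**Lemma 1.** *There is a square-free $m$ coprime to $N$ such that $\phi_{Nm}\ne0$.*

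*Proof.* Put $\tilde F(\tau,z,\sigma)=\sum_{m\ge1}\phi_{Nm}(\tau,z)e(m\sigma)$, which is $F$ at $w=\sigma/N$. For $\gamma\in\mathrm{SL}_2(\mathbb Z)$ we have

$$\begin{pmatrix}1&0&0&0\\0&a&0&b/N\\0&0&1&0\\0&Nc&0&d\end{pmatrix}\in\Gamma^{\rm para}(N),$$

and therefore

$$\tilde F\Big(\tau-\frac{Ncz^2}{c\sigma+d},\frac z{c\sigma+d},\gamma\sigma\Big)=(c\sigma+d)^k\tilde F(\tau,z,\sigma).$$

Write $\tilde F=z^\nu G(\tau,\sigma)+O(z^{\nu+1})$ with $G\ne0$, and fix $\tau_0$ such that $g=G(\tau_0,\cdot)\ne0$. Comparing coefficients of $z^\nu$ shows that $g(\sigma)=\sum_{m\ge1}\beta(m)e(m\sigma)$ is a cusp form of weight $k+\nu$ for $\mathrm{SL}_2(\mathbb Z)$. The number $\beta(m)$ is a Taylor coefficient of $\phi_{Nm}(\tau_0,\cdot)$. So it suffices to find a square-free $m$ coprime to $N$ with $\beta(m)\ne0$.

Write $\beta(m)=\sum_{i=1}^u\alpha_i\lambda_i(m)$, where $\alpha_1\ne0$ and the $\lambda_i$ are the coefficient sequences of distinct normalized Hecke eigenforms. By multiplicity one, any two of these differ at infinitely many primes [AL, Theorem 4]. Choose distinct primes $p_2,\dots,p_u$ not dividing $N$ with $\lambda_j(p_j)\ne\lambda_1(p_j)$. Then

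$$\sum_{i=1}^u\alpha_i\prod_{j=2}^u\big(\lambda_i(p_j)-\lambda_j(p_j)\big)=\alpha_1\prod_{j=2}^u\big(\lambda_1(p_j)-\lambda_j(p_j)\big)\ne0.$$

Since each $\lambda_i$ is multiplicative, the left side is a linear combination of the $\beta(m)$ with $m\mid p_2\cdots p_u$. One of them is non-zero. ∎

**Lemma 2.** *If $M$ is square-free and $\phi=\phi_M\ne0$, then $A(n,r,M)\ne0$ for some $n,r$ with $\gcd(r,2M)=1$.*

*Proof.* Let $\phi_{(Q)}$ be the part of the Fourier series of $\phi$ with $\gcd(r,Q)=1$. Since $\phi_{(1)}\neq0$, it suffices to show that $\phi_{(Qp)}=0$ implies $\phi_{(Q)}=0$ for each prime $p\nmid Q$.

Put $\psi=\phi_{(Q)}$ and $\gamma=\left(\begin{smallmatrix}1&0\\Q^2&1\end{smallmatrix}\right)$. For $x\in Q^{-1}\mathbb Z$, equations (1) and (2) give $\phi^x|_M\gamma=(Q^2\tau+1)^k\phi^x$. As $\psi$ is a linear combination of these translates, $\psi|_M\gamma=(Q^2\tau+1)^k\psi$.

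Suppose $\phi_{(Qp)}=0$. Then $\psi^{1/p}=\psi$. Applying (1) with $x=1/p$ and writing $l=Q^2/p$, we get

$$\psi(\tau,z)=e\big(M(l^2\tau+2lz+l/p)\big)\,\psi(\tau,z+l\tau).$$

Replace $\tau$ by $\tau+1$. The left side is unchanged. Since $\psi$ has period $1/p$ in $z$, the right side is multiplied by $e(MQ^4/p^2)$. This factor is not $1$, because $p\nmid Q$ and $p^2\nmid M$. Hence $\psi=0$. ∎

Let $\theta(\tau,z)=\sum_{r\in\mathbb Z}e(r^2\tau+rz)$. Jacobi's transformation laws are

$$\theta|_{1/4}\gamma=j(\gamma,\tau)\,\theta\quad(\gamma\in\Gamma_0(4)),\qquad \theta(\tau,z+2l\tau)=e(-l^2\tau-lz)\,\theta(\tau,z)\quad(l\in\mathbb Z).\tag{3}$$

Here $j$ is the usual theta multiplier, with $j(\gamma,\tau)^2=\big(\frac{-4}d\big)(c\tau+d)$. For $\kappa\in\frac12+\mathbb Z_{\ge0}$ and $4\mid L$, let $S_\kappa(L,\chi)$ be the space of cusp forms satisfying $f(\gamma\tau)=\chi(d)j(\gamma,\tau)^{2\kappa}f(\tau)$ for $\gamma\in\Gamma_0(L)$.

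For $\mu$ modulo $2M$ put

$$H_\mu(\tau)=\sum_nA(n,\mu,M)\,e\big((4nM-\mu^2)\tau\big),\qquad\theta_\mu(\tau,z)=\sum_{r\equiv\mu\ (2M)}e(r^2\tau+rz).$$

The theta decomposition [EZ, §5] says that $H_\mu$ depends only on $\mu\bmod 2M$, that it vanishes at every cusp in weight $k-\frac12$, and that

$$\Phi(\tau,z):=\phi_M(4M\tau,z)=\sum_{\mu\bmod 2M}H_\mu(\tau)\theta_\mu(\tau,z).$$

**Lemma 3.** *For every Dirichlet character $\xi$ modulo $2M$,*

$$h_\xi:=\sum_{\mu\bmod 2M}\xi(\mu)H_\mu\in S_{k-1/2}\Big(16M^2,\ \xi\cdot\big(\tfrac{-4}{\cdot}\big)^k\Big).$$

*Proof.* Let $\gamma\in\Gamma_0(16M^2)$. For $x\in\frac1{2M}\mathbb Z/\mathbb Z$, equations (1) and (3) give $\theta^x|_{1/4}\gamma=j(\gamma,\tau)\theta^{dx}$. Since $\theta_\mu=\frac1{2M}\sum_xe(-\mu x)\theta^x$ and $ad\equiv1\pmod{2M}$, it follows that $\theta_\mu|_{1/4}\gamma=j(\gamma,\tau)\theta_{a\mu}$.

Applying (2) to $\left(\begin{smallmatrix}a&4Mb\\c/4M&d\end{smallmatrix}\right)$ gives $\Phi|_{1/4}\gamma=(c\tau+d)^k\Phi$. The $\theta_\mu$ are linearly independent as functions of $z$, so

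$$H_\mu(\gamma\tau)=\big(\tfrac{-4}d\big)^kj(\gamma,\tau)^{2k-1}H_{a\mu}(\tau).$$

Multiply by $\xi(\mu)$ and sum over $\mu$. ∎

*Credits.* Taking the leading Taylor coefficient is a standard device; see [EZ, §3] and [BD]. The fact about elliptic cusp forms in Lemma 1 is known [AD1], and I recall the elimination argument from that work, where it goes back to Balog and Ono. Lemma 2 is also known; see [SZ, §3] and [BD, Proposition 3.5]. Lemma 3 is the easy part of Skoruppa's twisted Eichler–Zagier map.

## 3. Square-free coefficients in half-integral weight

Fix $\kappa\in\frac12+\mathbb Z_{\ge0}$, and write cusp forms of weight $\kappa$ as

$$f(\tau)=\sum_{n\ge1}a_f(n)\,n^{(\kappa-1)/2}e(n\tau).$$

**Proposition.** *Let $0\ne h\in S_\kappa(L,\chi)$, and suppose that $a_h(n)=0$ whenever $\gcd(n,L)>1$. Then for every $P$ there is a square-free $D\ge1$ with no prime factor $\le P$ such that $a_h(D)\ne0$.*

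The value $D=1$ is allowed, which is why theta series need not be excluded. For $\kappa\geq\frac52$, compare [Sa, Proposition 3.7].

### 3.1. Three standard facts

**Rankin–Selberg** [Ra]. For cusp forms $f,g$ of weight $\kappa$ on any $\Gamma_1(L)$, the series below converges absolutely for $s>1$, and

$$\langle f,g\rangle=\lim_{s\to1^+}(s-1)\sum_{n\geq1}a_f(n)\overline{a_g(n)}\,n^{-s}.\tag{4}$$

Here $\langle f,g\rangle$ is $(4\pi)^\kappa/\Gamma(\kappa)$ times the mean value of $(\operatorname{Im}\tau)^\kappa f\bar g$ over a fundamental domain. It is the Petersson product, normalized so that it does not depend on the level. Formula (4) is the usual unfolding against the Eisenstein series. The theta multiplier cancels in $f\bar g$.

**Twists** [Sh, Lemma 3.6 and its proof]. Let $f\in S_\kappa(L,\chi)$ and $p\nmid L$. The translates $f(\tau+b/p)$ are cusp forms on $\Gamma_1(Lp^2)$. With the Gauss sum $\mathfrak g=\sum_{b=1}^{p-1}\big(\frac bp\big)e(b/p)$, the twist

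$$R_pf=\frac1{\mathfrak g}\sum_{b=1}^{p-1}\Big(\frac bp\Big)f\Big(\tau+\frac bp\Big)$$

lies in $S_\kappa(Lp^2,\chi)$ and has coefficients $\big(\frac np\big)a_f(n)$.

**Hecke operators** [Sh, Theorem 1.7 and its proof]. For $p\nmid L$ put $\omega_p=\chi(p)\big(\frac{-1}p\big)^{\kappa-1/2}$. The operator $T_p=\bar\omega_p\,p^{1-\kappa}\,T(p^2)$ on $S_\kappa(L,\chi)$ is

$$T_pf=\frac{\bar\omega_p}{p^{\kappa+1}}\sum_{b=0}^{p^2-1}f\Big(\frac{\tau+b}{p^2}\Big)+\frac1{\mathfrak g\sqrt p}\sum_{b=1}^{p-1}\Big(\frac bp\Big)f\Big(\tau+\frac bp\Big)+\omega_p\,p^{\kappa-1}f(p^2\tau).\tag{5}$$

The $p^2+p$ terms are the contributions of the cosets in a single double coset of $\Gamma_0(L)$. On coefficients, with $a_f(n/p^2)=0$ if $p^2\nmid n$,

$$a_{T_pf}(n)=\bar\omega_p\,a_f(p^2n)+\Big(\frac np\Big)p^{-1/2}a_f(n)+\omega_p\,a_f(n/p^2).\tag{6}$$

By (6), $T_p$ commutes with $T_q$ and $R_q$ for primes $q\nmid Lp$.

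### 3.2. A local identity

Put

$$X_p=\frac{T_p}{p^{1/2}+p^{-1/2}},\qquad \Pi_p^\pm=\tfrac12(R_p^2\pm R_p).$$

Thus $\Pi_p^\pm f$ is the part of the Fourier series of $f$ with $\big(\frac np\big)=\pm1$.

**Lemma 4.** *For $f,g\in S_\kappa(L,\chi)$ and $p\nmid L$,*

$$\langle\Pi_p^\pm f,\Pi_p^\pm g\rangle=\frac{p-1}{2p}\,\langle f\pm X_pf,\ g\rangle.$$

*In particular, $X_p$ is self-adjoint and its eigenvalues lie in $[-1,1]$.*

*Proof.* The slash action of $\Gamma_0(L)$, twisted by $\bar\chi$, is unitary, fixes $g$, and permutes the $p^2+p$ terms of (5) transitively. So all these terms have the same inner product with $g$. For $p\nmid b$ this gives

$$\big\langle f(\cdot+b/p),g\big\rangle=\Big(\frac bp\Big)\frac{\mathfrak g}p\,\langle X_pf,g\rangle.$$

Now use the definition of $R_p$, the identity $R_p^2f=f-\frac1p\sum_{b=0}^{p-1}f(\cdot+b/p)$, and $\sum_b\big(\frac bp\big)=0$. We obtain

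$$\langle R_pf,g\rangle=\frac{p-1}p\langle X_pf,g\rangle,\qquad\langle R_p^2f,g\rangle=\frac{p-1}p\langle f,g\rangle.$$

By (4), $\langle\Pi_p^\pm f,\Pi_p^\pm g\rangle=\langle\Pi_p^\pm f,g\rangle$, and the formula follows. Its left side is a positive semi-definite Hermitian form for both signs, which gives the last assertion. ∎

### 3.3. Proof of the Proposition

Let $V\subset S_\kappa(L,\chi)$ be the space of forms supported on integers coprime to $L$. By (6), it is stable under the commuting self-adjoint operators $X_p$ for $p\nmid L$. Choose an orthonormal basis $f_1,\dots,f_d$ of $V$ consisting of common eigenforms. In Steps 1–3, $f$ and $g$ are members of this basis, with $X_p$-eigenvalues $x_p,y_p\in[-1,1]$.

It suffices to treat large $P$, so assume $P>\max(L,100)$. Let $\mathcal N$ be the set of positive integers with no prime factor $\le P$. For $s>1$ define Hermitian forms on $V$ by

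$$Z(f,g)=\sum_{n\in\mathcal N}\frac{a_f(n)\overline{a_g(n)}}{n^s},\qquad B(f,g)=\sum_{\substack{D\in\mathcal N\\ D\text{ square-free}}}\frac{a_f(D)\overline{a_g(D)}}{D^s}.$$

We must show that $B(h,h)>0$.

Let $S$ be the set of primes $p\le P$ with $p\nmid L$. For $\varepsilon\in\{\pm1\}^S$, let $Z_\varepsilon$ and $B_\varepsilon$ be the same sums restricted to the *sign class* of integers $n\in\mathcal N$ with $\big(\frac np\big)=\varepsilon_p$ for all $p\in S$. Then $Z=\sum_\varepsilon Z_\varepsilon$ and $B=\sum_\varepsilon B_\varepsilon$. All implied constants below are absolute.

**Step 1: the sums over all $n$.** Apply Lemma 4 successively at the primes of $S$. This is allowed because $\Pi_q^\pm$ changes the level only at $q$ and commutes with $X_p$ for $p\ne q$. With $\delta=\prod_{p\in S}(1-1/p)$, formula (4) gives

$$\lim_{s\to1^+}(s-1)Z_\varepsilon(f,g)=\delta\,\langle f,g\rangle\prod_{p\in S}\frac{1+\varepsilon_px_p}2,\qquad\lim_{s\to1^+}(s-1)Z(f,g)=\delta\,\langle f,g\rangle.\tag{7}$$

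**Step 2: removing square factors.** Each $n\in\mathcal N$ is uniquely $Dt^2$ with $D,t\in\mathcal N$ and $D$ square-free. The integers $n$ and $D$ lie in the same sign class. Fix $D$. By (6),

$$a_f(Dt^2)=a_f(D)\prod_{p^i\parallel t}\omega_p^{\,i}\,u_i(p),$$

where, with $\lambda=(p^{1/2}+p^{-1/2})x_p$, the real numbers $u_i=u_i(p)$ are given by

$$u_0=1,\qquad u_1=\lambda-\Big(\frac Dp\Big)p^{-1/2},\qquad u_{i+1}=\lambda u_i-u_{i-1}\quad(i\ge1).$$

Since $|x_p|\le1$, we have $u_1=x_p\sqrt p+O(p^{-1/2})$, and $|u_i|\le(3\sqrt p)^i$ by induction. Let $v_i$ be the corresponding numbers for $g$. For $p>P$ and $s>1$,

$$\sum_{i\ge0}u_iv_i\,p^{-2is}=1+x_py_p\,p^{1-2s}+O(p^{-2})=\exp\big(x_py_p\,p^{1-2s}+O(p^{-2})\big).$$

The main term does not depend on $D$. Put

$$E_{fg}=\exp\Big(\sum_{p>P}x_py_p\,p^{1-2s}\Big).$$

Multiplying over $p>P$ and using $|\omega_p|=1$, we get

$$\sum_{t\in\mathcal N}\frac{a_f(Dt^2)\overline{a_g(Dt^2)}}{t^{2s}}=a_f(D)\overline{a_g(D)}\;E_{fg}\,\exp\big(O(1/P)\big).$$

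Multiply by $D^{-s}$ and sum over $D$. Taking $g=f$ gives

$$Z(f,f)\asymp E_{ff}\,B(f,f),\qquad Z_\varepsilon(f,f)\asymp E_{ff}\,B_\varepsilon(f,f).\tag{8}$$

In particular, $B(f,f)>0$ by (7). For general $g$, the Cauchy–Schwarz inequality gives

$$B(f,g)=\frac{Z(f,g)}{E_{fg}}+O\Big(\frac1P\sqrt{B(f,f)B(g,g)}\Big).\tag{9}$$

**Step 3: almost orthogonality.** Let $f\ne g$, and put

$$\rho(f,g)=\frac{|B(f,g)|}{\sqrt{B(f,f)B(g,g)}}.$$

We claim that

$$\lim_{P\to\infty}\ \limsup_{s\to1^+}\ \rho(f,g)=0.\tag{10}$$

Let $\Delta=\sum_{p\nmid L}(x_p-y_p)^2$. We distinguish two cases, following the idea of Kakutani's dichotomy for product measures [Ka].

*Case $\Delta<\infty$.* Here

$$\frac{\sqrt{E_{ff}E_{gg}}}{E_{fg}}=\exp\Big(\frac12\sum_{p>P}(x_p-y_p)^2p^{1-2s}\Big)\le\exp(\Delta).$$

So (8) and (9) give

$$\rho(f,g)\ll\exp(\Delta)\,\frac{|Z(f,g)|}{\sqrt{Z(f,f)Z(g,g)}}+\frac1P.$$

Since $\langle f,g\rangle=0$, the first term tends to $0$ as $s\to1^+$, by (7). This proves (10).

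*Case $\Delta=\infty$.* Apply Cauchy–Schwarz in each sign class, and then (8). The factors $E_{ff}$ and $E_{gg}$ cancel:

$$\rho(f,g)\le\sum_\varepsilon\sqrt{\frac{B_\varepsilon(f,f)}{B(f,f)}\cdot\frac{B_\varepsilon(g,g)}{B(g,g)}}\ll\sum_\varepsilon\sqrt{\frac{Z_\varepsilon(f,f)}{Z(f,f)}\cdot\frac{Z_\varepsilon(g,g)}{Z(g,g)}}.$$

By (7), as $s\to1^+$ the last sum tends to $\prod_{p\in S}\eta(x_p,y_p)$, where

$$\eta(x,y)=\tfrac12\sqrt{(1+x)(1+y)}+\tfrac12\sqrt{(1-x)(1-y)}.$$

The inequality of arithmetic and geometric means gives

$$\eta(x,y)^2=\tfrac12\Big(1+xy+\sqrt{(1-x^2)(1-y^2)}\Big)\le1-\tfrac14(x-y)^2.$$

The product is therefore at most $\exp\big(-\frac18\sum_{p\in S}(x_p-y_p)^2\big)$, which tends to $0$ as $P\to\infty$. This proves (10).

**Step 4: conclusion.** By (10), for every sufficiently large $P$ there is $s>1$ such that $\rho(f_i,f_j)\le1/d$ for all $i\ne j$. Write $h=\sum_ic_if_i$, and put $w_i=|c_i|\sqrt{B(f_i,f_i)}$. The $w_i$ are not all zero, so

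$$B(h,h)\ge\sum_iw_i^2-\frac1d\sum_{i\ne j}w_iw_j\ge\frac1d\sum_iw_i^2>0.\qquad∎$$

## 4. Proof of the Theorem

By Lemma 1, there is a square-free $M=Nm$ with $\phi_M\ne0$. By Lemma 2, $H_\mu\ne0$ for some $\mu$ coprime to $2M$. By orthogonality of characters, $h=h_\xi$ is then non-zero for some Dirichlet character $\xi$ modulo $2M$. By Lemma 3, $h$ is a cusp form of weight $k-\frac12$ and level $L=16M^2$, with a character.

If $a_h(D)\ne0$, then by the definition of $h_\xi$ there are $n,r$ with

$$D=4nM-r^2,\qquad\gcd(r,2M)=1,\qquad A(n,r,M)\ne0.$$

Every such $D$ is coprime to $L$ and satisfies $D\equiv3\pmod4$.

The Proposition therefore applies to $h$. For every $P$ it gives such a $D$ that is square-free and has no prime factor $\le P$. Since $-D\equiv1\pmod4$, the discriminant $-D$ is fundamental. Since $D\ne1$, we have $D>P$. As $P$ is arbitrary, infinitely many fundamental discriminants occur. ∎

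**Remark.** For arbitrary cusp forms, the hypothesis that $N$ is square-free cannot be dropped. If $p^2\mid N$ and $0\neq F_0\in S_k(\Gamma^{\rm para}(N/p^2))$, then $F_0\left(\begin{smallmatrix}\tau&pz\\pz&p^2w\end{smallmatrix}\right)$ lies in $S_k(\Gamma^{\rm para}(N))$. Every discriminant in its expansion is $p^2$ times a discriminant, so none is fundamental.

## References

[AD1] P. Anamby and S. Das, *Distinguishing Hermitian cusp forms of degree 2 by a certain subset of all Fourier coefficients*, Publ. Mat. 63 (2019); arXiv:2001.11764.

[AD2] P. Anamby and S. Das, *Fundamental Fourier coefficients of Siegel modular forms of higher degrees and levels*, arXiv:2509.12148.

[AL] A. O. L. Atkin and J. Lehner, *Hecke operators on $\Gamma_0(m)$*, Math. Ann. 185 (1970), 134–160.

[BD] S. Böcherer and S. Das, *On fundamental Fourier coefficients of Siegel modular forms*, J. Inst. Math. Jussieu 21 (2022); arXiv:1810.00762.

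[DS] S. Das and A. Sarkar, *Statistics of fundamental Fourier coefficients of cusp forms*, arXiv:2611.30687.

[EZ] M. Eichler and D. Zagier, *The Theory of Jacobi Forms*, Progress in Mathematics 55, Birkhäuser, 1985.

[Ka] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. 49 (1948), 214–224.

[Li] Y. Li, *Restriction of coherent Hilbert Eisenstein series*, Math. Ann. 368 (2017).

[Ma] J. Marzec, *Non-vanishing of fundamental Fourier coefficients of paramodular forms*, J. Number Theory 182 (2018); arXiv:1607.03007.

[Ra] R. A. Rankin, *Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions II*, Proc. Cambridge Philos. Soc. 35 (1939), 357–372.

[Sa] A. Saha, *Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients*, Math. Ann. 355 (2013); arXiv:1106.5110.

[SS] A. Saha and R. Schmidt, *Yoshida lifts and simultaneous non-vanishing of dihedral twists of modular $L$-functions*, J. London Math. Soc. 88 (2013), 251–270.

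[Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973), 440–481.

[SZ] N.-P. Skoruppa and D. Zagier, *Jacobi forms and a certain space of modular forms*, Invent. Math. 94 (1988), 113–146.
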